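\documentclass{amsart}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\Pl}{\mathbb{P}l^{(n)}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator*{\Res}{Res}
\begin{document}
\title[Plancherel averages via Laguerre polynomials]
{Asymptotics of some Plancherel averages via Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Young diagram of $n$ boxes be drawn from the Plancherel measure.
Schachinger determined the expected logarithm of its probability up to $o(1)$,
and with it the constant $H$ in the almost equipartition property. We give a
short proof of this theorem that needs no contour integration. Frullani's
integral turns the expectation into a binomial convolution. Once three simple
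fractions are removed, that convolution is an integral of a Laguerre
polynomial against a fixed measure, and so tends to zero. The proof also shows
that $H=\frac8\pi\int_0^\infty(t-|\sin t|)\,t^{-3}dt$. The same method recovers
Schachinger's expansions for the number of bumping steps of the RSK algorithm
and for the Durfee square, oscillating terms included.
\end{abstract}
\maketitle

\section{Introduction}
We regard a partition $\lambda\vdash n$ as a Young diagram, and write
$\lambda'$ for its conjugate. The box $u=(i,j)$ has content $c_u=j-i$ and hook
length $h_u=\lambda_i-j+\lambda'_j-i+1$. The Plancherel measure gives $\lambda$
the probability $\Pl(\lambda)=n!\prod_{u\in\lambda}h_u^{-2}$, and $\EE$ always
refers to this measure. Let $Y_\lambda=\sum_i(i-1)\lambda_i$ be the number of
bumping steps that the RSK algorithm takes to produce the shape $\lambda$, let
$X_\lambda=Y_{\lambda'}$, and let $D(\lambda)$ be the side length of the Durfee
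square. We are concerned with the three statistics
\begin{gather*}
-\log\Pl(\lambda)=2\sum_{u\in\lambda}\log h_u-\log n!,\\
X_\lambda+Y_\lambda=\sum_{u\in\lambda}(h_u-1),\qquad
D(\lambda)=\sum_{u\in\lambda}\delta_{0,c_u}.
\end{gather*}
Asymptotic expansions of their expectations were found by
Schachinger~\cite{Sch23}. His starting point, which we share, is the following
pair of exact formulas. The first was conjectured by Okada and proved by Panova.

\begin{thm}\textup{(\cite[Thm.\,1]{Pan12}; \cite[Thm.\,A.1]{FKM08}, see also \cite{Stan10})}
For $r\ge1$, respectively $r\ge0$,
\begin{align}
\EE\sum_{u\in\lambda}\prod_{i=1}^{r-1}(h_u^2-i^2)
&=\frac{(2r-2)!\,(2r-1)!}{r!^2\,(r-1)!}\binom nr,\label{e:pan}\\
\EE\sum_{u\in\lambda}\prod_{i=0}^{r-1}(c_u^2-i^2)
&=\frac{(2r)!}{(r+1)!}\binom n{r+1}.\label{e:fuj}
\end{align}
\end{thm}

These products occur in the classical expansion of the Chebyshev polynomials
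\cite[eq.\,15.4.12]{DLMF}: for integers $m$,
\begin{equation}\label{e:cheb}
\cos2mt=\sum_{r\ge0}\frac{(-1)^r}{(2r)!}(2\sin t)^{2r}\prod_{i=0}^{r-1}(m^2-i^2),
\end{equation}
the sum being finite. This gives a form of \eqref{e:pan} that can be integrated.

\begin{lem}\label{l:trig}
Let $k_h(t):=\sin^2t-h^{-2}\sin^2ht$. Then
$$\EE\sum_{u\in\lambda}k_{h_u}(t)
=\sum_{r=2}^n(-1)^r\binom nr\frac{(2r-2)!}{4\,r!^3}(2\sin t)^{2r}.$$
\end{lem}
\begin{proof}
By \eqref{e:cheb},
$k_h(t)=\frac12\sum_{r\ge2}\frac{(-1)^r}{(2r)!}(2\sin t)^{2r}\prod_{i=1}^{r-1}(h^2-i^2)$.
Now apply \eqref{e:pan}.
\end{proof}

Our main object is the expansion of $\EE\log\Pl(\lambda)$
\cite[Thm.\,3.1]{Sch23}, of which we know no proof besides the original one.
That proof expands the Kronecker delta in the products in \eqref{e:pan},
evaluates four binomial sums in order to continue the resulting coefficients
analytically, and estimates Rice's integral along a contour that grows with
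$n$. Here the coefficients come from integrating Lemma~\ref{l:trig} against
$t^{-3}dt$. They then appear as moments, and for moments the contour can be
replaced by a classical bound on Laguerre polynomials.

The correspondence between poles and asymptotic terms is the familiar one from
Rice's method, see Flajolet and Sedgewick~\cite{FlS95}. Subtracting singular
parts and bounding what is left goes back to Darboux. The link between binomial
convolutions, Mellin transforms and Laguerre polynomials is also classical, see
for example \cite{MRR86}. The three expansions are Schachinger's; our
contribution is the way they are proved.

Section~2 contains the lemma on binomial convolutions, and section~3 completes
the proof of the main theorem. Sections~4 and~5 treat bumping steps and the
Durfee square. The appendix serves only these two further applications.

\section{Binomial convolutions of moments}
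For a function $\varphi$ put
$B_n[\varphi]:=\sum_{r=0}^n(-1)^r\binom nr\varphi(r)$. We use two exact
evaluations, with $s$ as the variable:
\begin{align}
B_n\Big[\frac1{s-w}\Big]&=G_n(w):=\frac{n!}{(-w)(1-w)\cdots(n-w)}
=\frac{n!\,\Gamma(-w)}{\Gamma(n+1-w)},\label{e:G}\\
B_n\Big[\frac{x^s}{\Gamma(s+\beta+1)}\Big]&=\Lambda_n^\beta(x)
:=\frac{n!}{\Gamma(n+\beta+1)}L_n^{(\beta)}(x).\label{e:Lag}
\end{align}
The first is a partial fraction decomposition, and the second is the definition
of the Laguerre polynomial $L_n^{(\beta)}$.

Fix $\beta\ge0$ and put $\tau:=(2\beta+1)/8$. Section~3 needs only $\beta=0$.
For $x>0$ we have the textbook formulas \cite[eqs.\,18.14.8, 18.10.9]{DLMF}
$$|\Lambda_n^\beta(x)|\le\frac{e^{x/2}}{\Gamma(\beta+1)},\qquad
\Lambda_n^\beta(x)=\frac{e^xx^{-\beta/2}}{\Gamma(n+\beta+1)}
\int_0^\infty e^{-t}t^{n+\beta/2}J_\beta(2\sqrt{xt})\,dt.$$
Since the Bessel function satisfies $J_\beta(y)=\Oh(y^{-1/2})$, the second
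formula gives $\Lambda_n^\beta(x)=\Oh(e^x(nx)^{-2\tau})$. The geometric mean of
the two bounds is
\begin{equation}\label{e:bound}
|\Lambda_n^\beta(x)|\le C_\beta\,n^{-\tau}x^{-\tau}e^{3x/4}\qquad(n\ge1,\ x>0).
\end{equation}
Accordingly, let $\M_\beta$ be the vector space of all functions
$$\psi(s)=\frac1{\Gamma(s+\beta+1)}\int x^s\,d\nu(x)\qquad(\Re s>-\tau),$$
where $\nu$ is a complex measure on $(0,\infty)$ with
$\|\nu\|:=\int x^{-\tau}e^{3x/4}\,d|\nu|(x)<\infty$. These functions are
holomorphic. The choice $d\nu=x^\beta e^{-x}dx$ shows that $\M_\beta$ contains
the constants.

\begin{lem}\label{l:main}
Let $\varphi=\psi/Q$, where $\psi\in\M_\beta$ and $Q$ is a polynomial whose
zeros are real and greater than $-\tau$. Let $R$ be the sum of the principal
parts of $\varphi$ at these zeros. Then $B_n[\varphi-R]=\Oh(n^{-\tau})$.
\end{lem}
\begin{proof}
Every $\psi\in\M_\beta$ satisfies
$B_n[\psi]=\int\Lambda_n^\beta\,d\nu=\Oh(n^{-\tau})$, by \eqref{e:Lag} and
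\eqref{e:bound}. So we only have to show $\varphi-R\in\M_\beta$.

We claim that $(\psi(s)-\psi(a))/(s-a)$ lies in $\M_\beta$ for every $a>-\tau$.
Subtracting a constant, we may assume $\psi(a)=0$. Then we can define
$$W(x):=-x^{-a-1}\int_{(0,x]}y^a\,d\nu(y)=x^{-a-1}\int_{(x,\infty)}y^a\,d\nu(y).$$
Using the first expression for $x\le1$ and the second for $x>1$, we get
$$\|W(x)dx\|\le\int y^a\,\bigg|\int_1^yx^{-a-\tau-1}e^{3x/4}dx\bigg|\,d|\nu|(y)<\infty,$$
because the inner integral is $\Oh(y^{-a-\tau}e^{3y/4})$ on $(0,\infty)$. By
Fubini's theorem, the second expression gives
$\int_0^\infty x^sW(x)\,dx=\frac1{s-a}\int y^s\,d\nu(y)$ for $\Re s>a$, and this
extends analytically to $\Re s>-\tau$. The claim follows.

Applying the claim once for each linear factor of $Q$, we obtain
$\psi=Q\tilde\psi+S$, with $\tilde\psi\in\M_\beta$ and a polynomial $S$ of
degree less than $\deg Q$. Thus $R=S/Q$ and $\varphi-R=\tilde\psi$.
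\end{proof}

\section{The constant in the almost equipartition property}
Vershik and Kerov~\cite{VeKe85} conjectured that $-n^{-1/2}\log\Pl(\lambda)$
converges in probability to a constant $H$. Bufetov~\cite{Buf12} proved this,
with convergence in every $L_p$, $p<\infty$. Schachinger's theorem gives a
series for $H$ and the next two terms of the expectation. Let $H_\ell$ be the
$\ell$th harmonic number, let $\gamma$ be Euler's constant, and put
$$\rho_\ell:=\log\ell-H_\ell+\gamma+\frac1{2\ell}=\frac1{12\ell^2}+\Oh(\ell^{-4}),
\qquad\text{so that }\rho_1=\gamma-\tfrac12.$$

\begin{thm}\label{t:AEP}
As $n\to\infty$,
$$-\EE\log\Pl(\lambda)=H\sqrt n-\frac{13}{24}\log n
-\Big(\frac{13\gamma}{12}+\log\sqrt{2\pi}+\frac14-\eta\Big)+\Oh\big(n^{-1/8}\big),$$
where
$$H=\frac{16}{3\pi^2}(4\gamma+1)+\frac{64}{\pi^2}\sum_{\ell\ge2}\frac{\ell^2\rho_\ell}{4\ell^2-1},
\qquad\eta=\sum_{\ell\ge2}\Big(\frac1{12\ell}-\ell\rho_\ell\Big).$$
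\end{thm}
Division by $\sqrt n$ gives \cite[Thm.\,3.1]{Sch23}, where $\eta$ is called
$h'(0)$ and our error term is stated as $o(1)$.

\begin{proof}
Write $\binom{2s}s:=\Gamma(2s+1)/\Gamma(s+1)^2$, and recall Wallis' integral
\begin{equation}\label{e:wallis}
\binom{2s}s=\frac2\pi\int_0^{\pi/2}(2\sin t)^{2s}\,dt.
\end{equation}

\emph{An exact formula.} Since
$\int_\varepsilon^\infty k_h(t)t^{-3}dt=\int_\varepsilon^{h\varepsilon}t^{-3}\sin^2t\,dt$,
we have Frullani's integral
\begin{equation}\label{e:frul}
\log h=\int_0^\infty k_h(t)\,\frac{dt}{t^3}.
\end{equation}
Hence Lemma~\ref{l:trig} gives
\begin{equation}\label{e:zn}
z_n:=\EE\sum_{u\in\lambda}\log h_u=\sum_{r=2}^n(-1)^r\binom nr\varphi(r),
\end{equation}
where $\varphi=PI$ and
$$P(s):=\frac{\Gamma(2s-1)}{4\Gamma(s+1)^3}=\frac{\binom{2s}s}{8s(2s-1)\Gamma(s+1)},
\qquad I(s):=\int_0^\infty|2\sin t|^{2s}\,\frac{dt}{t^3}\quad(s>1).$$
For even $\pi$-periodic functions, integrating against $t^{-3}$ over
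$(0,\infty)$ is the same as integrating against
$\sum_{j\in\mathbb Z}|t+j\pi|^{-3}$ over $(0,\frac\pi2)$. We split this weight as
$$\sum_{j\in\mathbb Z}|t+j\pi|^{-3}=\kappa''(t)+v(t),\qquad
\kappa(t):=\Big(\frac12-\frac t\pi\Big)\cot t.$$
The function $v$ so defined is bounded, because $\kappa(t)-\frac1{2t}$ is smooth
on $[0,\frac\pi2]$. We have
$\kappa''(t)=\frac2\pi\big(\sin^{-2}t+(\frac\pi2-t)\cos t\sin^{-3}t\big)$.
Integrating its second term by parts and using \eqref{e:wallis}, we see that
$\kappa''$ contributes $4\big(1+\frac1{2s-2}\big)\binom{2s-2}{s-1}$ to $I(s)$.
That is,
\begin{equation}\label{e:I}
I(s)=\frac s{s-1}\binom{2s}s+V(s),\qquad
V(s):=\int_0^{\pi/2}(2\sin t)^{2s}v(t)\,dt.
\end{equation}
This extends $I$ to $\Re s>-\frac12$, and shows that
$$\varphi(s)=\frac{\binom{2s}s^2/\Gamma(s+1)}{8(s-1)(2s-1)}
+\frac{\binom{2s}sV(s)/\Gamma(s+1)}{8s(2s-1)}.$$
By \eqref{e:wallis}, both $\binom{2s}s^2$ and $\binom{2s}sV(s)$ are integrals of
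$x^s$, where $x=16\sin^2t\sin^2t'$, against a bounded density on
$(0,\frac\pi2)^2$. As $x\le16$ and $x^{-1/8}$ is integrable there, both
numerators lie in $\M_0$. So Lemma~\ref{l:main} applies to both fractions, and
we only need the Laurent expansions of $\varphi$ at $0$, $\frac12$ and $1$.

\emph{The three poles.} We have $k_\ell(t)=\Oh(t^4)$ and
$\kappa(\frac\pi2)=\kappa'(\frac\pi2)=0$, so we may integrate by parts twice
without boundary terms. With
$k_\ell''(t)=4(\sin^2\ell t-\sin^2t)=4\sin t\sum_{j=1}^{\ell-1}\sin(2j+1)t$
this gives
$$\int_0^{\pi/2}k_\ell\,\kappa''\,dt
=\frac2\pi\sum_{j=1}^{\ell-1}\int_0^{\pi/2}\Big(\frac\pi2-t\Big)\big(\sin2jt+\sin(2j+2)t\big)dt
=H_\ell-\frac1{2\ell}-\frac12.$$
Subtracting this from \eqref{e:frul} leaves
$\int_0^{\pi/2}k_\ell\,v\,dt=\rho_\ell-\rho_1$. The limit $\ell\to\infty$ gives
$\int_0^{\pi/2}v\sin^2t\,dt=-\rho_1$, and therefore
\begin{equation}\label{e:four}
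\int_0^{\pi/2}v(t)\sin^2\ell t\,dt=-\ell^2\rho_\ell\qquad(\ell\ge1).
\end{equation}
In particular $V(1)=2-4\gamma$, and $V(0)=-\frac16$ by the Riemann--Lebesgue
lemma. The Fourier series
$$\sin t=\frac8\pi\sum_{\ell\ge1}\frac{\sin^2\ell t}{4\ell^2-1},\qquad
\log(2\sin t)=\sum_{\ell\ge1}\frac{2\sin^2\ell t-1}\ell$$
converge in $L_2(0,\frac\pi2)$, so \eqref{e:four} also gives
$$V(\tfrac12)=-\frac{16}\pi\sum_{\ell\ge1}\frac{\ell^2\rho_\ell}{4\ell^2-1}=\frac4\pi-\frac\pi4H,
\qquad
V'(0)=\sum_{\ell\ge1}\Big(\frac1{3\ell}-4\ell\rho_\ell\Big)=4\eta+\frac73-4\gamma.$$
Inserting these values in \eqref{e:I}, we find the following leading terms at
$s=w+\varepsilon$.
$$\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
w&P&I&\varphi=PI\\\hline
0&-\frac1{8\varepsilon}-\frac{\gamma+2}8&-\frac16+(4\eta+\frac43-4\gamma)\varepsilon
&\frac1{48\varepsilon}+\big(\frac{25\gamma}{48}-\frac18-\frac\eta2\big)\\
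\frac12&\frac1{\pi^{3/2}\varepsilon}&-\frac\pi4H&-\frac H{4\sqrt\pi\,\varepsilon}\\
1&\frac14+\frac{\gamma-3}4\varepsilon&\frac2\varepsilon+6-4\gamma
&\frac1{2\varepsilon}-\frac\gamma2
\end{array}$$

\emph{Summation.} By Lemma~\ref{l:main}, $B_n[\varphi-R]=\Oh(n^{-1/8})$, where
$$R(s)=\frac1{48s}-\frac H{4\sqrt\pi\,(s-\frac12)}+\frac1{2(s-1)}.$$
The sum $\sum_{r\ne w}(-1)^r\binom nr\frac1{r-w}$ is the constant term of the
Laurent expansion of $G_n$ at $w$, by \eqref{e:G}. It equals $-H_n$ for $w=0$,
$-2\sqrt{\pi n}+\Oh(n^{-1/2})$ for $w=\frac12$, and $n(H_{n-1}-1)$ for $w=1$.
If we add these three sums, weighted by the residues, to $B_n[\varphi-R]$, we
get \eqref{e:zn} with two extra terms $r=0,1$, in which $\varphi(r)$ stands for
the constant term in the table. Removing those two terms, we obtain
$$z_n=-\frac{H_n}{48}+\frac H2\sqrt n+\frac n2(H_{n-1}-1)
-\Big(\frac{25\gamma}{48}-\frac18-\frac\eta2\Big)-\frac{\gamma n}2+\Oh\big(n^{-1/8}\big).$$
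The theorem now follows from $-\EE\log\Pl(\lambda)=2z_n-\log n!$, the expansion
$H_{n-1}=\log n+\gamma-\frac1{2n}+\Oh(n^{-2})$, and Stirling's formula.
\end{proof}

\begin{rem}
The term $\kappa''$ corresponds to Schachinger's comparison of $\log\ell$ with
$H_\ell$, and it produces the constants in the form he gave them. There is a
shorter expression for $H$. By analytic continuation from $s>1$, we have
$$I(s)=\int_0^1\big((2\sin t)^{2s}-(2t)^{2s}\big)\frac{dt}{t^3}+\frac{4^s}{2s-2}
+\int_1^\infty|2\sin t|^{2s}\frac{dt}{t^3}\qquad(\Re s>0).$$
At $s=\frac12$ the middle term equals $-\int_1^\infty2t^{-2}dt$, so
$$H=-\frac4\pi I(\tfrac12)=\frac8\pi\int_0^\infty\frac{t-|\sin t|}{t^3}\,dt.$$
\end{rem}

\section{The expected number of bumping steps}
By conjugation, $\EE(X_\lambda+Y_\lambda)=2\EE Y_\lambda$. Romik~\cite{Rom05}
found the leading term of this expectation. The expansion below is
\cite[Thm.\,2.1]{Sch23}, proved there by Rice's integral and a saddle point
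analysis; depoissonization is indicated there as an alternative. Han and
Xiong~\cite{HaX26} recently gave another proof and extended the expansion to all
orders. They study the number of boxes of a given hook length, using formal
solutions of a recurrence, integral representations and a Mellin transform
evaluation of a connection constant. The corresponding central limit theorem is
due to Fulman~\cite{Ful26}.

\begin{thm}\label{t:bump}
Let $\delta_n:=\log n+2\gamma+12\log2$. Then
\begin{align*}
\EE(X_\lambda+Y_\lambda)={}&\frac{256}{27\pi^2}n^{3/2}-n+\frac{9\delta_n-77}{9\pi^2}n^{1/2}
+\frac{3510\delta_n-31589}{27648\pi^2}n^{-1/2}\\
&+\frac{5565\delta_n-62224}{786432\pi^2}n^{-3/2}
+\frac{e^8\cos(8\sqrt n+\frac\pi4)}{2^{12}\pi^{3/2}}n^{-7/4}+\Oh\big(n^{-9/4}\big).
\end{align*}
\end{thm}

The oscillating term is a single Laguerre polynomial, as the following
consequence of Lemma~\ref{l:main} shows. It is proved in the appendix.

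\begin{lem}\label{l:osc}
Let
$$\varphi(s)=cA^s\,\frac{\Gamma(s+a_1)\cdots\Gamma(s+a_k)}{\Gamma(s+b_0)\cdots\Gamma(s+b_k)},$$
with real parameters, $A>0$, and no $a_i$ an integer. Assume
$\alpha:=\sum b_j-\sum a_i-1\ge0$, and put $\sigma:=\frac\alpha2+\frac34$. Then,
with $w$ running over the poles of $\varphi$,
$$B_n[\varphi]=\sum_{w\ge-\sigma}\Res_{s=w}\varphi(s)G_n(s)
+\frac{c\,e^{A/2}\cos\big(2\sqrt{An}-\frac{\alpha\pi}2-\frac\pi4\big)}
{\sqrt\pi\,(An)^{\alpha/2+1/4}}+\Oh(n^{-\sigma}).$$
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:bump}]
We integrate Lemma~\ref{l:trig} against $t^{-4}dt$. From
$\sum_{j\in\mathbb Z}(t+j\pi)^{-4}=\sin^{-4}t-\frac23\sin^{-2}t$ and
\eqref{e:wallis} we get, for $r\ge2$,
$$\int_0^\infty(2\sin t)^{2r}\frac{dt}{t^4}=\frac{4\pi r}{3(2r-3)}\binom{2r-2}{r-1}.$$
By scaling, $\int_0^\infty(t^2-h^{-2}\sin^2ht)t^{-4}dt$ is proportional to $h$,
so $\int_0^\infty k_h(t)t^{-4}dt$ is proportional to $h-1$. The factor is
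$\frac\pi3$, since $k_2(t)=\sin^4t$. Hence
$$\EE(X_\lambda+Y_\lambda)
=\sum_{r=2}^n(-1)^r\binom nr\frac{\binom{2r-2}{r-1}^2}{r(2r-3)\,r!}=B_n[\varphi]-n,$$
where
$$\varphi(s)=\frac{16^s}{32\pi}\,\frac{\Gamma(s-\frac12)\Gamma(s-\frac32)}{\Gamma(s)\Gamma(s+1)^2};$$
note that $\varphi(0)=0$ and $\varphi(1)=-1$. Lemma~\ref{l:osc}, with
$c=\frac1{32\pi}$, $A=16$ and $\alpha=3$, gives the oscillating term and the
error term. The other terms are the residues at $\pm\frac32$ and $\pm\frac12$,
which are evaluated in the appendix.
\end{proof}

\section{The expected size of the Durfee square}
The limit shape theorem \cite{LoS77,VeKe77} implies that $D(\lambda)/\sqrt n$
tends to $\frac2\pi$ in probability. The following refinement for the mean is
\cite[Thm.\,4.1]{Sch23}, where it is obtained by depoissonization.

\begin{thm}
As $n\to\infty$,
$$\EE D(\lambda)=\frac2\pi\sqrt n
+\Big(\frac3{16\pi}-\frac{e^2}{8\pi}\sin(4\sqrt n)\Big)\frac1{\sqrt n}+\Oh\big(n^{-1}\big).$$
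\end{thm}
\begin{proof}
For integers $m$ we have $\delta_{0,m}=\frac2\pi\int_0^{\pi/2}\cos2mt\,dt$. So
\eqref{e:cheb}, \eqref{e:fuj} and \eqref{e:wallis} give
$$\EE D(\lambda)=\sum_{r\ge0}(-1)^r\binom n{r+1}\frac{\binom{2r}r}{(r+1)!}=B_n[\varphi],
\qquad\varphi(s)=-\frac{4^s}{4\sqrt\pi}\,\frac{\Gamma(s-\frac12)}{\Gamma(s)\Gamma(s+1)}.$$
Apply Lemma~\ref{l:osc} with $c=-\frac1{4\sqrt\pi}$, $A=4$ and $\alpha=\frac12$.
Up to $\Oh(n^{-3/2})$, the pole $\frac12$ contributes
$\frac2\pi\sqrt n\,(1+\frac1{8n})$, and the pole $-\frac12$ contributes
$-\frac1{16\pi\sqrt n}$.
\end{proof}

\section{Conclusion}
Each of the three expectations is an integral of a trigonometric polynomial
whose coefficients are given by \eqref{e:pan} or \eqref{e:fuj}. Its
non-oscillating terms come from simple fractions, and its oscillating term from
the value of a Laguerre polynomial at $16$ or at $4$. In all three cases the
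remainder is controlled by the single inequality \eqref{e:bound}.

\section{Appendix}
\subsection{Proof of Lemma~\ref{l:osc}}
Choose $\beta$ so that $\tau>\sigma$ and $-\tau$ is not a pole of $\varphi$.
Choose $\tau'\in(\tau,\beta+1)$ so that $[-\tau',-\tau]$ contains no pole. Let
$Q$ be the monic polynomial whose zeros are the poles $w>-\tau$, with
multiplicity.

By Stirling's series, $A^{-s}\varphi(s)\Gamma(s+\alpha+1)$ has an asymptotic
expansion in powers of $1/s$ with leading term $c$, uniformly for
$\Re s\ge-\tau'$. Also $\Gamma(s+\alpha+1)/\Gamma(s+\alpha+j+1)$ is a rational
function asymptotic to $s^{-j}$. So there are constants $c_0=c,c_1,c_2,\ldots$
such that, for every $K$,
$$\varphi_K(s):=\varphi(s)-\sum_{j=0}^{K-1}\frac{c_jA^s}{\Gamma(s+\alpha+j+1)}
=\Oh\bigg(\frac{A^{\Re s}|s|^{-K}}{|\Gamma(s+\alpha+1)|}\bigg)$$
as $|s|\to\infty$ in that half-plane. Fix $K$ so large that the holomorphic
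function $M(s):=Q(s)\varphi_K(s)\Gamma(s+\beta+1)$ is
$\Oh(A^{\Re s}(1+|s|)^{-2})$ there. Then
$$W(x):=\frac1{2\pi}\int_{-\infty}^\infty M(\xi+\mathrm it)\,x^{-\xi-\mathrm it}\,dt$$
does not depend on $\xi\ge-\tau'$, and is $\Oh((A/x)^\xi)$ uniformly in $\xi$.
Thus $W(x)=0$ for $x>A$, and $W(x)=\Oh(x^{\tau'})$. Mellin inversion gives
$M(s)=\int_0^Ax^{s-1}W(x)\,dx$, so $Q\varphi_K\in\M_\beta$.

The functions $\varphi_K$ and $\varphi$ have the same principal parts. Hence
Lemma~\ref{l:main}, \eqref{e:Lag}, and \eqref{e:G} together with its derivatives
in $w$ yield
$$B_n[\varphi]=\sum_{w>-\tau}\Res_{s=w}\varphi(s)G_n(s)
+\sum_{j=0}^{K-1}c_j\Lambda_n^{\alpha+j}(A)+\Oh(n^{-\tau}).$$
A pole $w<-\sigma$ contributes $\Oh(n^w\log^kn)=\Oh(n^{-\sigma})$. Finally,
Fej\'er's formula \cite[Thm.\,8.22.1]{Sze75} says that, for fixed $A>0$,
$$\Lambda_n^\alpha(A)=\frac{e^{A/2}\cos\big(2\sqrt{An}-\frac{\alpha\pi}2-\frac\pi4\big)}
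{\sqrt\pi\,(An)^{\alpha/2+1/4}}+\Oh\big(n^{-\alpha/2-3/4}\big).$$
With $\alpha+j$ in place of $\alpha$, it also shows that the terms with $j\ge1$
are $\Oh(n^{-\sigma})$.\qed

\subsection{The residues in Theorem~\ref{t:bump}}
By the reflection formula, $\varphi(s)G_n(s)=g(s)F_n(s)/\cos^2\pi s$, where
$$g(s):=\frac{-\pi\,16^s\,\Gamma(-s)}
{32\,\Gamma(s)\Gamma(s+1)^2\Gamma(\frac32-s)\Gamma(\frac52-s)},
\qquad F_n(s):=\frac{n!}{\Gamma(n+1-s)}.$$
So the residue at a half-integer $w$ is $\pi^{-2}(gF_n)'(w)$. Put
$\delta:=2\gamma+12\log2$. We have $g(\frac12)=1$, and logarithmic
differentiation gives $g'(\frac12)=\delta-5$. The relation
$g(s-1)=\frac{s^3(1-s)}{4(3-2s)(5-2s)}\,g(s)$ supplies the other values:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
w&\frac32&\frac12&-\frac12&-\frac32\\\hline
g(w)&0&1&2^{-9}&-2^{-18}\\
g'(w)&\frac{256}{27}&\delta-5&2^{-9}(\delta+\frac12)&-2^{-18}(\delta-\frac{16}3)
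\end{array}$$
Stirling's series gives
$$F_n(s)=n^s\Big(1-\tbinom s2n^{-1}+\tfrac{3s-1}4\tbinom s3n^{-2}
-\tbinom s2\tbinom s4n^{-3}+\Oh(n^{-4})\Big).$$
This holds locally uniformly in complex $s$, so it may be differentiated. Up to
$\Oh(n^{-5/2}\log n)$, the four values of $(gF_n)'(w)$ are therefore
\begin{align*}
w=\tfrac32:&\quad\tfrac{256}{27}n^{3/2}-\tfrac{32}9n^{1/2}-\tfrac{14}{27}n^{-1/2}-\tfrac1{12}n^{-3/2},\\
w=\tfrac12:&\quad(\delta_n-5)\big(n^{1/2}+\tfrac18n^{-1/2}+\tfrac1{128}n^{-3/2}\big)+\tfrac1{24}n^{-3/2},\\
w=-\tfrac12:&\quad2^{-9}(\delta_n+\tfrac12)\big(n^{-1/2}-\tfrac38n^{-3/2}\big)+2^{-9}n^{-3/2},\\
w=-\tfrac32:&\quad-2^{-18}(\delta_n-\tfrac{16}3)n^{-3/2}.
\end{align*}
Adding them and dividing by $\pi^2$ gives the terms with exponents $\pm\frac32$
and $\pm\frac12$ in Theorem~\ref{t:bump}.\qed

\end{document}
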